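\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\B{{\mathcal B}}
\def\Ga{\Gamma}
\def\ov{\overline}
\def\Br{{\rm Br}}
\def\NS{{\rm NS}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Aut{{\rm Aut}}
\def\Gal{{\rm Gal}}
\def\GL{{\rm GL}}
\def\SO{{\rm SO}}
\def\Tr{{\rm Tr}}
\def\HH{{\rm H}}
\def\discr{{\rm discr}}

\title{Brauer groups and the conjectures\\ of Coleman and Shafarevich}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We strengthen the implications, found by Orr, Skorobogatov and Zarhin, between uniformity conjectures over number fields of bounded degree. A uniform bound for Brauer groups of abelian varieties gives one for all K3 surfaces, with no hypothesis on N\'eron--Severi lattices. Shafarevich's conjecture alone gives such a bound in Picard number at least~4, and its analogue for hyperk\"ahler fourfolds gives it in every Picard number. We also prove converses. In particular, at each prime, Coleman's conjecture is equivalent to the uniform boundedness of Brauer groups of abelian varieties.
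\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper compares conjectural bounds for Brauer groups of abelian varieties and K3 surfaces with conjectural bounds for their endomorphism rings and N\'eron--Severi lattices. We show that the two kinds of bounds are close to being equivalent.

Throughout, $k\subset\C$ is a number field, $\bar k$ is its algebraic closure in $\C$, and $\Ga=\Gal(\bar k/k)$. A bar over a variety denotes base change to $\bar k$. An invariant is {\em uniformly bounded} if it is bounded in terms of $[k:\Q]$ and the dimension of the variety. We write $\Br_0(X)$ for the image of $\Br(k)$ in $\Br(X)$, and $\Br_1(X)$ for the kernel of $\Br(X)\to\Br(\ov X)$. In the following statements $A$ runs over abelian varieties and $X$ over K3 surfaces.

\medskip

\noindent{\bf Coleman's conjecture.} {\em The discriminant $\discr(A)$ of the reduced trace form on $\End(A)$ is uniformly bounded.}

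\medskip

\noindent{\bf Shafarevich's conjecture.} {\em The discriminant of $\NS(\ov X)$ is uniformly bounded.}

\medskip

\noindent{\bf V\'arilly-Alvarado's conjecture.} {\em The order of $\Br(X)/\Br_0(X)$ is bounded in terms of $[k:\Q]$ and the lattice $\NS(\ov X)$.}

\medskip

\noindent{\bf Conjectures Br(AV) and Br(K3).} {\em The order of $\Br(\ov A)^\Ga$, respectively of $\Br(\ov X)^\Ga$, is uniformly bounded.}

\medskip

The first two are equivalent to the usual statements that only finitely many rings or lattices occur \cite[Section~3]{OSZ}. The main theorem of Orr, Skorobogatov and Zarhin \cite{OSZ} says that Coleman's conjecture implies both Shafarevich's conjecture and Br(AV), and that Br(AV) implies V\'arilly-Alvarado's conjecture. Thus Br(AV) and Shafarevich's conjecture {\em together} imply Br(K3). To state our results we need some weaker conjectures.

\medskip

\noindent{\bf Conjectures Tr(AV) and Tr(K3).} {\em The order of the transcendental Brauer group $\Br(A)/\Br_1(A)$, respectively $\Br(X)/\Br_1(X)$, is uniformly bounded.}

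\medskip

\noindent{\bf Weak Coleman conjecture.} {\em The ring $\End(A)$ has uniformly bounded index in some hereditary order of $\End(A)\otimes\Q$.}

\medskip

\noindent{\bf Weak Shafarevich conjecture.} {\em The lattice $\NS(\ov X)$ has uniformly bounded index in a maximal even lattice of $\NS(\ov X)\otimes\Q$.}

\medskip

The weak conjectures place no restriction on the algebra $\End(A)\otimes\Q$ or on the quadratic space $\NS(\ov X)\otimes\Q$. Since $|\Br_1(X)/\Br_0(X)|$ is absolutely bounded \cite[Lemma~6.4]{VAV}, Tr(K3) is V\'arilly-Alvarado's conjecture with a bound independent of the lattice, as in \cite[Conj.~1.8]{BBV}. We say that a conjecture holds {\em at a prime $\ell$} if the $\ell$-adic valuation of the integer in question is uniformly bounded, the bound being allowed to depend on $\ell$. The Picard number of $\ov X$ is denoted by~$\rho$.

\begin{theo}\label{A}
{\rm Br(AV)} implies {\rm Br(K3)}, and {\rm Tr(AV)} implies {\rm Tr(K3)}.
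\end{theo}

\begin{theo}\label{B}
{\rm (a)} Shafarevich's conjecture implies {\rm Br(K3)}, and hence V\'arilly-Alvarado's conjecture, for all K3 surfaces $X$ such that $\rho\geq4$ or $\ov X$ has a genus one fibration. For $\rho=3$ it implies that the primes dividing $|\Br(\ov X)^\Ga|$ are uniformly bounded.

{\rm (b)} Shafarevich's conjecture for hyperk\"ahler fourfolds of $K3^{[2]}$-type implies {\rm Br(K3)} for all K3 surfaces.
\end{theo}

In (b) the N\'eron--Severi group carries the Beauville--Bogomolov form. The hypothesis is a special case of \cite[Conj.~1.8]{FLTZ}.

\begin{theo}\label{C}
{\rm (a)} {\rm Tr(AV)} is equivalent to the weak Coleman conjecture.

{\rm (b)} For each prime $\ell$, {\rm Br(AV)} at $\ell$ is equivalent to Coleman's conjecture at $\ell$.

{\rm (c)} Coleman's conjecture holds if and only if {\rm Br(AV)} holds and the primes dividing $\discr(A)$ are uniformly bounded.
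\end{theo}

\begin{theo}\label{D}
Restrict all conjectures to K3 surfaces of a given Picard number $\rho$.

{\rm (a)} {\rm Tr(K3)} implies the weak Shafarevich conjecture. The converse holds if $\rho\geq5$.

{\rm (b)} {\rm Br(K3)} at $\ell$ implies Shafarevich's conjecture at $\ell$. The converse holds if $\rho\geq4$.

{\rm (c)} If V\'arilly-Alvarado's conjecture holds, and only finitely many quadratic spaces $\NS(\ov X)\otimes\Q$ occur for each value of $[k:\Q]$, then Shafarevich's conjecture holds. The converse holds if $\rho\geq4$.
\end{theo}

We thus obtain the picture below. The two arrows leaving Coleman's conjecture are from \cite{OSZ}, and those from Br to Tr are trivial.
$$\begin{array}{ccccccc}
\text{Coleman}&\Longrightarrow&\text{Br(AV)}&\Longrightarrow&\text{Tr(AV)}&\Longleftrightarrow&\text{weak Coleman}\\
\Downarrow&&\Downarrow&&\Downarrow&&\\
\text{Shafarevich}&\overset{\rho\geq4}{\Longrightarrow}&\text{Br(K3)}&\Longrightarrow&\text{Tr(K3)}&\overset{\rho\geq5}{\Longleftrightarrow}&\text{weak Shafarevich}
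\end{array}$$
We do not prove that Br(AV) implies the whole of Coleman's conjecture, nor that Shafarevich's conjecture for surfaces implies Br(K3) for every $X$ with $\rho\leq3$. The examples in the appendix explain why arguments within an isogeny class stop at these two points.

\medskip

Let us describe the closest earlier work. The conjectures are known for varieties with complex multiplication \cite{OS}, and the Brauer bounds at a fixed prime are known in one-parameter families \cite{CC}. R\'emond \cite{Rem18} showed that Coleman's conjecture implies a uniform isogeny conjecture. We show that the latter already implies V\'arilly-Alvarado's conjecture (Corollary~\ref{isog}). Gaudron and R\'emond \cite{GR} bound isogeny degrees, $\discr(A)$ and $|\Br(\ov A)^\Ga|$ by the discriminant of a single auxiliary abelian variety. A partial converse in the direction of Theorem~\ref{C} is \cite[Cor.~4.12]{OSZ}, which assumes that $A[\ell]$ is semisimple and that the relevant Brauer group has no invariant element of order $\ell$.

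For K3 surfaces, Valloni \cite{Val} constructed isogenies from Kneser neighbours and determined their fields of definition. For surfaces with a totally real field of Hodge endomorphisms, he used Shafarevich's conjecture to restrict the integers $n$ such that {\em all} of $\Br(\ov X)[n]$ is Galois invariant. Theorem~\ref{B} bounds the order of each invariant class. The idea of turning Brauer classes into new K3 surfaces comes from work on the Tate conjecture over finite fields \cite{ASD,LMS}, where Charles \cite{Cha} also used hyperk\"ahler fourfolds.

\medskip

Section~\ref{prel} contains the algebra on which the proofs rest. Theorem~\ref{C} is proved in Section~\ref{sAV}, Theorem~\ref{A} in Section~\ref{sKS}, and Theorems~\ref{B} and~\ref{D} in Section~\ref{sK3}.

\section{Preliminaries}\label{prel}

For a finitely generated abelian group $L$ put $L_\Q=L\otimes\Q$, $L_\ell=L\otimes\Z_\ell$ and $\hat L=L\otimes\hat\Z$. The $\ell$-adic valuation is denoted by $v_\ell$.

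\subsection{Lattices}

All quadratic spaces are non-degenerate. The bilinear form is written $(x.y)$, and $L^*$ is the dual of a lattice $L$. We use the following facts about a quadratic space over $\Q_\ell$ \cite[\S\S63, 91, 92]{OM}. It is isotropic if it has dimension at least 5, or if $\ell$ is odd and it is spanned by a unimodular lattice of rank at least 3. In dimension 4 it represents every element of $\Q_\ell$. Its maximal even lattices are all isometric. If it is anisotropic, the only maximal even lattice is $\{y:(y^2)\in2\Z_\ell\}$.

If $(f^2)=(f.x)=0$, the Eichler transvection
$$E(f,x):\ u\longmapsto u+(u.f)x-(u.x)f-\tfrac12(x^2)(u.f)f$$
is an isometry fixing $f$. We have $E(f,x)E(f,x')=E(f,x+x')$, and $\gamma E(f,x)\gamma^{-1}=E(\gamma f,\gamma x)$ for any isometry $\gamma$. An even lattice containing $f$ and $x$ is preserved by $E(f,x)$.

In the next two lemmas $V=V_0\oplus V_1$ is an orthogonal sum of quadratic spaces over $\Q_\ell$, the group $\Ga$ acts on $V$ by isometries and trivially on $V_0$, and $L\subset V$ is a $\Ga$-stable even $\Z_\ell$-lattice of full rank. The first lemma is a lattice version of the Tate--Shafarevich twist of an elliptic surface.

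\begin{lem}\label{iso}
Assume that $V_0$ is isotropic. Let $x\in V_1$ satisfy $\gamma x-x\in L$ for all $\gamma\in\Ga$, and let $\ell^n$ be the order of $x$ in $V/(L+V_0)$. Then there is a $\Ga$-stable lattice $L'\subset V$, isometric to $L$, such that $L'\cap V_0$ has index $\ell^n$ in an even lattice.
\end{lem}
{\em Proof.} Choose a primitive isotropic vector $f\in L\cap V_0$ and put $L'=E(f,x)L$. For $\gamma\in\Ga$ we have
$$\gamma L'=E(f,\gamma x)L=E(f,x)E(f,\gamma x-x)L=L'.$$
The vector $f$ is primitive in $L'$. If $y\in L'\cap V_0$, then $L$ contains
$$E(f,-x)y=y-(y.f)x-\tfrac12(x^2)(y.f)f.$$
Hence $(y.f)x\in L+V_0$, so $\ell^n$ divides $(y.f)$. It follows that $(L'\cap V_0)+\Z_\ell\,\ell^{-n}f$ is even. It contains $L'\cap V_0$ with index $\ell^n$. $\Box$

\begin{lem}\label{aniso}
Assume that $L$ is unimodular and that $V_0$ is anisotropic of dimension~$4$. Suppose that $(V/(L+V_0))^\Ga$ has an element of order $\ell^n$. Then there is a $\Ga$-stable lattice $L'\subset V$, isometric to $L$, such that
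$$n\leq 11a+4a'+11,$$
where $a=v_\ell(\discr(L\cap V_0))$ and $a'=v_\ell(\discr(L'\cap V_0))$.
\end{lem}
{\em Proof.} We may assume that $n>3a$. Put $j=\lfloor(n-3a)/4\rfloor$, $N=L\cap V_0$ and $T=L\cap V_1$. As $L$ is unimodular, its projections to $V_0$ and $V_1$ are $N^*$ and $T^*$, and $\ell^a$ annihilates $N^*/N\cong T^*/T$. In particular $V/(L+V_0)=V_1/T^*$. So there is a primitive $v\in T^*$ with $\gamma v-v\in\ell^nT^*$ for all $\gamma$. Choose $t\in T$ with $(t.v)=1$, and put $w=\ell^av\in T$.

Let $O$ be the maximal even lattice of $V_0$. Then $N\subset O\subset N^*\subset\ell^{-a}L$. Choose $y\in O$ with $(y^2)=-(w^2)$, and a primitive $z\in O$ orthogonal to $y$. Since $z/\ell\notin O$, we have $v_\ell((z^2))\leq2$. Define
$$f=w+y,\qquad x=\ell^{-j}z,\qquad g=E(f,x),\qquad L'=gL.$$
This makes sense because $(f^2)=(f.x)=0$. We have
$$f\in\ell^{-a}L,\qquad\gamma f-f\in\ell^nL,\qquad x\in\ell^{-j-a}L,\qquad\tfrac12(x^2)\in\ell^{-2j}\Z_\ell.$$
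Since $\gamma g\gamma^{-1}=E(\gamma f,x)$, the formula for a transvection gives
$$g^{-1}L\subset\ell^{-2j-2a}L,\qquad(\gamma g\gamma^{-1}-g)L\subset\ell^{n-2j-a}L.$$
Thus $g^{-1}\gamma g\gamma^{-1}-1$ maps $L$ into $\ell^{n-4j-3a}L\subset L$, and $L'$ is $\Ga$-stable.

The projections of $g(t)$ and $g(\ell^az)$ to $V_0$ are
$$p=\ell^a\big(x-\tfrac12(x^2)y\big),\qquad q=\ell^{a+j}\big(x-(x^2)y\big).$$
They lie in $(L'\cap V_0)^*$, hence so does $2\ell^jp-q=\ell^az$. Therefore $(p.\ell^az)=\ell^{2a-j}(z^2)$ lies in $\ell^{-a'}\Z_\ell$. This gives $j\leq2a+a'+2$, and we conclude from $n\leq3a+4j+3$. $\Box$

\subsection{Orders}

An order in a semisimple algebra over $\Q$ or $\Q_\ell$ is {\em hereditary} if all its finitely generated right modules without $\Z$-torsion are projective. Maximal orders are hereditary, and an order $R$ over $\Z$ is hereditary if and only if every $R_\ell$ is \cite{Rei}. Let $h(R)$ be the least index of $R$ in a hereditary order. Then $h(R)^2$ divides $\discr(R)$.

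\begin{prop}\label{order}
Let $R$ be an order of rank $r$ in a semisimple $\Q$-algebra, and let $M$ be a positive integer. Suppose that for each $x\in R_\Q$ there are $a,b\in R$ with
\begin{equation}\label{reg}
a+xb=M,\qquad ax\in R,\qquad bx\in R.
\end{equation}
Then the following hold.

{\rm (a)} For any order $R'\supset R$ and any prime $\ell$ we have $\ell M^2R'_\ell\subset R_\ell$.

{\rm (b)} If $\ell$ does not divide $M$, then $R_\ell$ is hereditary.

\noindent In particular, $h(R)\leq M^{3r}$.
\end{prop}
{\em Proof.} (a) Let $n\geq0$ be minimal with $\ell^nR'_\ell\subset R_\ell$, and put $m=\lceil n/2\rceil$. For $x\in\ell^mR'$ we get
$$Mx=ax+xbx\in R+\ell^{2m}R'\subset R_\ell.$$
Hence $n\leq m+v_\ell(M)$, that is, $n\leq2v_\ell(M)+1$.

(b) For $x\in R_\Q$, the surjection $R_\ell^2\to R_\ell+xR_\ell$ sending $(s,t)$ to $s+xt$ has the section $y\mapsto M^{-1}(ay,by)$. So $R_\ell+xR_\ell$ is projective. This module depends only on $x$ modulo $R_\ell$, hence it is projective for all $x\in R\otimes\Q_\ell$.

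By the Krull--Schmidt theorem, an indecomposable finitely generated projective $R_\ell$-module $P$ is isomorphic to $eR_\ell$ for an idempotent $e$. If $x\in e(R\otimes\Q_\ell)$, then $eR_\ell+xR_\ell$ is a direct summand of $R_\ell+xR_\ell$. Therefore
\begin{equation}\label{proj}
P+xR_\ell\ \text{ is projective for all }x\in P[1/\ell].
\end{equation}
We claim that $P[1/\ell]$ is simple. If not, it has an idempotent endomorphism $\pi\neq0,1$. Taking $x=\pi(e)$ in (\ref{proj}) shows that $P+\pi P=\pi P\oplus(1-\pi)P$ is projective. Then $P\to\pi P$ splits, which is impossible as $P$ is indecomposable. By decomposing $R_\ell$ we deduce that every simple $R\otimes\Q_\ell$-module has the form $P[1/\ell]$.

Now let $L$ be a finitely generated $R_\ell$-module without $\Z$-torsion. If $L[1/\ell]$ is simple, then $L$ has a non-zero projective submodule. A maximal such submodule is indecomposable, so equals $L$ by (\ref{proj}). In general, the map from $L$ onto its image in a simple quotient of $L[1/\ell]$ therefore splits, and $L$ is projective by induction on the rank.

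For the last assertion, replace $R_\ell$ by a maximal order at each prime dividing $M$. This gives a hereditary order $R'$ with $M^3R'\subset R$. $\Box$

\subsection{Brauer groups}

Let $Y$ be an abelian variety or a K3 surface over $k$. The group $\Br(\ov Y)^\Ga$ is finite \cite{SZ08}. As $\Br(\ov Y)$ is a sum of at most $b_2(Y)$ copies of $\Q/\Z$, to bound the order of a subgroup it is enough to bound its exponent. Let $\B(Y)$ be the image of $\HH^2(\ov Y,\Q/\Z(1))^\Ga$ in $\Br(\ov Y)^\Ga$, and let $b(Y)$ be its exponent. A finite extension of $k$ can only enlarge $\B(Y)$ and $\Br(\ov Y)^\Ga$.

\begin{lem}\label{tr}
We have $2\B(Y)\subset\Br(Y)/\Br_1(Y)\subset\B(Y)$.
\end{lem}
{\em Proof.} By the Kummer sequence, $\Br(Y)/\Br_1(Y)$ is the image of $\HH^2(Y,\Q/\Z(1))$ in $\Br(\ov Y)$. So it suffices to show that 2 annihilates the cokernel of
$$\HH^2(Y,\Q/\Z(1))\longrightarrow\HH^2(\ov Y,\Q/\Z(1))^\Ga.$$
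Consider the differentials $d_2$ and $d_3$ leaving the right hand group in the Hochschild--Serre spectral sequence. For an abelian variety, $[-1]$ acts as $1$ on the source of $d_2$ and as $-1$ on its target, so $2d_2=0$. Also $d_3=0$, because $Y(k)\neq\emptyset$. For a K3 surface the target of $d_2$ vanishes, and $2d_3=0$ because $\HH^3(k,\Q/\Z(1))$ is annihilated by 2 for a number field $k$. $\Box$

\medskip

Thus Tr(AV) and Tr(K3) say that $b(Y)$ is uniformly bounded.

For abelian varieties $A$ and $B$ the K\"unneth formula reads
\begin{equation}\label{kun}
\HH^2(\ov A\times\ov B^\vee,\mu_n)=\HH^2(\ov A,\mu_n)\oplus\HH^2(\ov B^\vee,\mu_n)\oplus\Hom(A[n],B[n]).
\end{equation}
The N\'eron--Severi group decomposes compatibly. Hence the quotient of the last summand by $\Hom(\ov A,\ov B)/n$ is a direct summand of the $\Ga$-module $\Br(\ov A\times\ov B^\vee)[n]$, see \cite[formula~(20)]{SZ14}.

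For a K3 surface $X$ we shall always write
$$H=\HH^2(X_\C,\Z(1)),\quad N=\NS(\ov X),\quad T=N^\perp\subset H,\quad D(X)=|\discr(N)|.$$
Let $\mu(X)$ be the index of $N$ in a maximal even lattice of $N_\Q$ containing it. This does not depend on the choice of that lattice. Call $X$ {\em split} if $\Ga$ acts trivially on $N$. By Minkowski's lemma this holds after an extension of degree at most $c_0=|\GL(23,\F_3)|$. Since $H$ is unimodular,
\begin{equation}\label{brk3}
\Br(\ov X)=H_\Q/(H+N_\Q)=T_\Q/T^*,
\end{equation}
with $\Ga$ acting through its action on $\hat H$. If $X$ is split, $\B(X)$ consists of the classes of those $x\in T_\Q$ for which $\gamma x-x\in\hat T$ for all $\gamma\in\Ga$. As $D(X)T^*\subset T$, we then have
\begin{equation}\label{DB}
D(X)\cdot\Br(\ov X)^\Ga\subset\B(X).
\end{equation}

\section{Equivalence of Br(AV) and Coleman at each prime}\label{sAV}

Let $A$ and $B$ be abelian varieties of dimension $g$ over $k$. The integers $M$ such that
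$$M\cdot\Hom_\Ga(A[n],B[n])\subset\Hom(A,B)/n\qquad\text{for all }n\geq1$$
form an ideal of $\Z$. Let $e(A,B)$ be its non-negative generator. We compare this number first with Brauer groups and then with endomorphism rings.

Let $\delta(A)$ be the discriminant of the form $\Tr(xy)$ on $\End(\ov A\times\ov A^\vee)$, where $\Tr$ is the trace on the Tate module. The proof of \cite[Lemma~3.1]{OSZ} shows that $\delta(A)/\discr(\ov A\times\ov A^\vee)$ is a positive integer bounded in terms of $g$. Part (a) of the next lemma is a variant of \cite[Prop.~4.11]{OSZ}.

\begin{lem}\label{eb}
{\rm (a)} $e(A,B)$ divides $|\GL(4g,\F_3)|\cdot b(A\times B^\vee)$. In particular it is non-zero.

{\rm (b)} $b(A)$ divides $2e(A,A^\vee)$.

{\rm (c)} $\Br(\ov A)^\Ga$ is annihilated by $2\delta(A)e(A,A^\vee)$.
\end{lem}
{\em Proof.} (a) By (\ref{kun}), any $u\in\Hom_\Ga(A[n],B[n])$ defines an element of $\B(A\times B^\vee)$. So $b(A\times B^\vee)u$ is induced by some $\varphi\in\Hom(\ov A,\ov B)$. By \cite[Thm.~2.4]{Sil}, $\Ga$ acts on $\Hom(\ov A,\ov B)$ through its image $G$ in $\Aut((A\times B)[3])$. The sum $\sum_{\gamma\in G}\gamma(\varphi)$ is defined over $k$ and induces $|G|\,b(A\times B^\vee)u$.

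(b) Let $m,p_1,p_2:A\times A\to A$ be the sum and the projections. For $\xi\in\HH^2(\ov A,\mu_n)$ put $\xi'=m^*\xi-p_1^*\xi-p_2^*\xi$. This class vanishes on both axes, so it lies in the summand $\Hom(A[n],A^\vee[n])$. Its restriction to the diagonal is $4\xi-2\xi=2\xi$. If $\xi$ is $\Ga$-invariant, then $e(A,A^\vee)\xi'$ is the class of a divisor, hence so is $2e(A,A^\vee)\xi$.

(c) Let $n$ be a power of a prime $\ell$, and suppose only that the image of $\xi$ in $\Br(\ov A)$ is invariant. Then $\xi'$ is invariant modulo $\Hom(\ov A,\ov A^\vee)/n$. Put $W=\End_{\Z_\ell}(T_\ell(A\times A^\vee))$ and $W_0=\End(\ov A\times\ov A^\vee)_\ell$. Orthogonal projection for the trace form, multiplied by $\delta(A)$, is a $\Ga$-equivariant map $\pi:W\to W_0$ which equals $\delta(A)$ on $W_0$. Viewing $\xi'$ in $W/n$, we see that $\delta(A)\xi'-\pi(\xi')$ is invariant. Its component in $\Hom(A[n],A^\vee[n])$ is an invariant element congruent to $\delta(A)\xi'$ modulo $\Hom(\ov A,\ov A^\vee)/n$. Thus $e(A,A^\vee)\delta(A)\xi'$ is the class of a divisor, and we finish as in (b). $\Box$

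\medskip

A $k$-isogeny class contains only finitely many isomorphism classes \cite{Zar}, so the least common multiples below exist. The first proposition combines the graph construction of Tate and Zarhin with a construction of almost complements of abelian subvarieties, for which compare \cite{Rem17}.

\begin{prop}\label{he}
The integer $e(A,B)$ divides the least common multiple of the integers $h(\End(C))$, where $C$ is $k$-isogenous to $A\times B$.
\end{prop}
{\em Proof.} Take $u\in\Hom_\Ga(A[n],B[n])$, and let $q:A\times B\to C$ be the quotient by the graph of $u$. The restriction $i:B\to C$ of $q$ is injective. Let $R'$ be a hereditary order containing $\End(C)$ with index $h=h(\End(C))$.

Consider the right ideal $I=i\circ\Hom(C,B)_\Q$ of $\End(C)_\Q$. The $R'$-module $R'/(R'\cap I)$ is torsion-free, hence projective. So $R'\cap I=\varepsilon R'$ for an idempotent $\varepsilon$. The endomorphism $h\varepsilon$ of $C$ has image in $i(B)$, so $h\varepsilon=ir$ with $r\in\Hom(C,B)$. By Poincar\'e's reducibility theorem some $f\in\End(C)$ has image exactly $i(B)$. From $\varepsilon f=f$ we get $ri=h$.

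Hence $rq(a,b)=\varphi(a)+hb$ for some $\varphi\in\Hom(A,B)$. Since $rq$ vanishes on the graph of $u$, the map $hu$ is induced by $-\varphi$. $\Box$

\begin{prop}\label{eh}
Let $M$ be the least common multiple of the integers $e(B,C)$, where $B$ and $C$ are $k$-isogenous to $A$. Then $R=\End(A)$ and $M$ satisfy the hypothesis of Proposition~\ref{order}.
\end{prop}
{\em Proof.} Given $x\in R_\Q$, let $f=(1,x)\in\Hom(A^2,A)_\Q$. Let $i:C\hookrightarrow A^2$ be the identity component of the kernel of a non-zero multiple of $f$ lying in $\Hom(A^2,A)$. Let $p:A^2\to B=A^2/C$ be the quotient. Both $B$ and $C$ are $k$-isogenous to $A$.

By Poincar\'e's theorem there are $n\geq1$ and $r_0:A^2\to C$ with $r_0i=n$. The restriction of $r_0$ to $A^2[n]$ vanishes on $C[n]$, so it induces $u\in\Hom_\Ga(B[n],C[n])$. Choose $\varphi\in\Hom(B,C)$ inducing $Mu$. Then $Mr_0-\varphi p$ vanishes on $A^2[n]$, so it equals $nr$ for some $r:A^2\to C$. We have $ri=M$.

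The endomorphism $\theta=M-ir$ of $A^2$ vanishes on $C$. Hence it factors through $f$ in the isogeny category:
$$\theta=\begin{pmatrix}a\\ b\end{pmatrix}\begin{pmatrix}1&x\end{pmatrix}=\begin{pmatrix}a&ax\\ b&bx\end{pmatrix},\qquad a,b\in R_\Q.$$
All four entries lie in $R$, and $f\theta=Mf$ gives $a+xb=M$. $\Box$

\medskip

\noindent{\em Proof of Theorem~\ref{C}.} (a) Under the weak Coleman conjecture, Proposition~\ref{he} bounds $e(A,A^\vee)$, and Lemma~\ref{eb}(b) bounds $b(A)$. Conversely, under Tr(AV), Lemma~\ref{eb}(a) bounds the integer $M$ of Proposition~\ref{eh}. Then Proposition~\ref{order} bounds $h(\End(A))$.

(b) Assume Coleman's conjecture at $\ell$. Since $h(\End(C))^2$ divides $\discr(C)$, Proposition~\ref{he} bounds $v_\ell(e(A,A^\vee))$. The endomorphisms of $\ov A\times\ov A^\vee$ are defined over an extension of bounded degree, so $v_\ell(\delta(A))$ is bounded too. Now apply Lemma~\ref{eb}(c).

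Conversely, Br(AV) at $\ell$ bounds $v_\ell(M)$ by Lemma~\ref{eb}(a). By Proposition~\ref{order}(a), $\End(A)_\ell$ has bounded index in a maximal order. There are only finitely many semisimple $\Q_\ell$-algebras of dimension at most $4g^2$, and in each of them the maximal orders are conjugate. Hence $v_\ell(\discr(A))$ is bounded.

(c) The `if' part follows from (b), applied to finitely many primes for each dimension and degree. The `only if' part is in \cite{OSZ}, and also follows from Proposition~\ref{he} and Lemma~\ref{eb}(c). $\Box$

\medskip

\noindent{\bf Remark} In both directions of (a) and (b), the conclusion in dimension $g$ uses the hypothesis only in dimension $2g$.

\section{Br(AV) implies Br(K3)}\label{sKS}

We use the uniform Kuga--Satake construction in the following form. It is established unconditionally in \cite[Section~5 and the proof of Thm.~6.2]{OSZ}.

\begin{prop}\label{KS}
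Let $X$ be a K3 surface over $k$. After an extension of $k$ of absolutely bounded degree, there are an abelian variety $A$ over $k$ of dimension $2^{24}$, a unimodular lattice $L$ with a Hodge structure of weight $0$, and embeddings of Hodge structures
$$T\subset L\subset W=\End_\Z(\HH_1(A_\C,\Z))$$
with the following properties. The lattice $T$ is a primitive sublattice of $L$ whose orthogonal complement has type $(0,0)$. We have $\Tr(xy)=2^{25}(x.y)$ for $x,y\in L$. The induced map $\hat T\to\hat W$ is $\Ga$-equivariant.
\end{prop}

The discriminant of $N$ enters the argument of \cite{OSZ} when $T^*$ is replaced by $T$. We avoid this step by mapping one Brauer group directly to the other.

\begin{prop}\label{map}
Let $X$ be split and let $A$ be as in Proposition~\ref{KS}. There is a map of $\Ga$-modules $\Br(\ov X)\to\Br(\ov A\times\ov A^\vee)$ whose kernel is annihilated by $2^{25}$ and which sends $\B(X)$ to $\B(A\times A^\vee)$.
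\end{prop}
{\em Proof.} Let $S=\End(\ov A)_\Q$, the space of Hodge classes in $W_\Q$. By (\ref{kun}), $W_\Q/(W+S)$ is a direct summand of $\Br(\ov A\times\ov A^\vee)$.

Since $L$ is unimodular and $T$ is primitive, the orthogonal projection of $L$ to $T_\Q$ is $T^*$. The kernel of $L_\Q\to T_\Q$ consists of Hodge classes. Hence $T^*\subset L+S\subset W+S$. In view of (\ref{brk3}), the inclusion $T_\Q\subset W_\Q$ induces a $\Ga$-equivariant map
$$\Br(\ov X)=T_\Q/T^*\longrightarrow W_\Q/(W+S).$$
It is compatible with $T_\Q/T\to W_\Q/W$, so it sends $\B(X)$ to $\B(A\times A^\vee)$.

The trace form is a morphism of Hodge structures, and $T_\Q$ has no non-zero quotient of type $(0,0)$. So $S$ is orthogonal to $T$. If $x\in T_\Q\cap(W+S)$, it follows that $2^{25}(x.t)=\Tr(xt)\in\Z$ for all $t\in T$. Thus $2^{25}x\in T^*$. $\Box$

\medskip

\noindent{\em Proof of Theorem~\ref{A}.} After an extension of absolutely bounded degree, Proposition~\ref{map} applies. The exponent of $\Br(\ov X)^\Ga$ then divides $2^{25}$ times that of $\Br(\ov A\times\ov A^\vee)^\Ga$, and $b(X)$ divides $2^{25}b(A\times A^\vee)$. We conclude by Lemma~\ref{tr}. $\Box$

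\begin{cor}\label{isog}
Suppose that any two $k$-isogenous abelian varieties are linked by a $k$-isogeny of uniformly bounded degree. Then {\rm Tr(AV)}, {\rm Tr(K3)} and V\'arilly-Alvarado's conjecture hold.
\end{cor}
{\em Proof.} Every $A$ is $k$-isogenous to some $A'$ whose endomorphism ring is a maximal order. If $\varphi:A\to A'$ is an isogeny of degree $n$, then $\End(A)$ contains $n\,\varphi^{-1}\End(A')\varphi$. All maximal orders of $\End(A)_\Q$ have the same discriminant, so $\End(A)$ has index at most $n^{4g^2}$ in any maximal order containing it. Thus the weak Coleman conjecture holds. Apply Theorems~\ref{C}(a) and~\ref{A}. $\Box$

\section{Shafarevich's conjecture and Br(K3)}\label{sK3}

\subsection{From Galois stable lattices to varieties}

Let $X$ be a split K3 surface over $k$, and let $\Lambda_{\rm K3}=E_8(-1)^{\oplus2}\oplus U^{\oplus3}$. For a positive integer $m$, write $H_\Q[m]$ for $H_\Q$ with the form multiplied by $m$. We consider two cases:
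\begin{itemize}
\item[(I)] $V=H_\Q$ and $\Lambda=\Lambda_{\rm K3}$;
\item[(II)] $V=H_\Q[m]\oplus\Q\delta$ and $\Lambda=\Lambda_{\rm K3}\oplus\langle-2\rangle$, where the sum is orthogonal and $\delta$ is a $\Ga$-invariant Hodge class with $(\delta^2)=-2$.
\end{itemize}
In both cases $\Ga$ fixes the space $V_0$ of Hodge classes of $V$ pointwise. Case (I) of the next proposition is a form of the results on fields of definition in \cite{Val}. We give a proof that covers both cases.

\begin{prop}\label{desc}
Let $H'\subset V$ be a lattice such that, for every $\ell$, the lattice $H'_\ell$ is $\Ga$-stable and isometric to $\Lambda_\ell$. Then there are an extension $k'/k$ of degree at most $c_0$, a variety $Y$ over $k'$, and a Hodge isometry $\psi:\HH^2(Y_\C,\Z(1))\to H'$ which is $\Gal(\bar k/k')$-equivariant after tensoring with $\hat\Z$. Here $Y$ is a K3 surface in case {\rm (I)} and a fourfold of $K3^{[2]}$-type in case {\rm (II)}. In particular, $\NS(\ov Y)\cong H'\cap V_0$.
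\end{prop}
{\em Proof.} We use the following facts about complex projective K3 surfaces and fourfolds of $K3^{[2]}$-type.
\begin{enumerate}
\item Every point of the period domain of $\Lambda$ which admits an integral Hodge class of positive square is the period of such a variety \cite{Huy}.
\item A Hodge isometry of the groups $\HH^2$ taking an ample class to an ample class is induced by a unique isomorphism. For fourfolds, existence is \cite[Thm.~1.3 and Section~9]{Mar}, since for this type every orientation-preserving isometry is a parallel transport operator. Uniqueness follows from \cite[Prop.~10]{Bea} and \cite[Thm.~2.1]{HT}.
\item For $\sigma\in\Aut(\C)$ the conjugate $Y^\sigma$ has the same type as $Y$, and the natural map $\sigma_*:\HH^2(Y,\hat\Z(1))\to\HH^2(Y^\sigma,\hat\Z(1))$ is an isometry \cite[Sections 2.1, 2.2]{FLTZ}.
\item The motive of $\HH^2$ lies in the category generated by abelian varieties \cite[Section~1.5]{And}. Hence morphisms of Hodge structures between sums of the $\HH^2(-,\Q(1))$ and $\Q(0)$ are absolute Hodge \cite{Del}.
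\end{enumerate}

The lattice $H'$ is in the genus of $\Lambda$, so it is isometric to $\Lambda$ \cite[Cor.~1.13.3]{Nik}. By fact~1 there are a complex projective variety $Y$ of the required type and a Hodge isometry $\psi:\HH^2(Y,\Z(1))\to H'$. Fix an ample class $\lambda$ on $Y$ and a basis $\beta$ of $\HH^2(Y,\mu_3)$. An automorphism of $(Y,\lambda)$ acts on $\HH^2$ with finite order. So by Minkowski's lemma and fact~2, the triple $(Y,\lambda,\beta)$ has no non-trivial automorphisms.

Let $k'$ be the fixed field of the kernel of $\Ga\to\Aut(H'/3)$, and let $\sigma\in\Aut(\C/k')$. By fact~4, the map $\psi^\sigma=\sigma\psi\sigma_*^{-1}$ on adelic cohomology comes from an isomorphism of rational Hodge structures $\HH^2(Y^\sigma,\Q(1))\to V$. It is an isometry by fact~3. It maps $\HH^2(Y^\sigma,\Z(1))$ onto $H'$ because $\hat H'$ is $\Ga$-stable. Since $\sigma$ fixes $\psi(\lambda)\in V_0$, we have $\psi^\sigma(\lambda^\sigma)=\psi(\lambda)$. By fact~2 there is an isomorphism $g_\sigma:Y\to Y^\sigma$ with $g_\sigma^*=\psi^{-1}\psi^\sigma$, that is,
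\begin{equation}\label{act}
g_\sigma^*\sigma_*=\psi^{-1}\sigma\psi.
\end{equation}
The right hand side is trivial modulo 3. So $g_\sigma$ is an isomorphism from $(Y,\lambda,\beta)$ to its conjugate.

In particular $Y$ has finitely many conjugates up to isomorphism, so it can be defined over $\bar k$ \cite{Gon}. The same then holds for the triple. Being polarised, without automorphisms, and isomorphic to all its conjugates over $k'$, the triple has a model over $k'$ by Weil descent. The descent isomorphisms of this model must be the $g_\sigma$, by uniqueness. Hence the left hand side of (\ref{act}) is the action of $\sigma$ on the cohomology of the model, and $\psi$ is equivariant. $\Box$

\subsection{From Brauer classes to N\'eron--Severi lattices}

\begin{prop}\label{key}
Let $X$ be a split K3 surface over $k$, and let $\alpha\in\Br(\ov X)^\Ga$ have order $\ell^n$. In each of the following cases there is a K3 surface $Y$ with the same Picard number, over an extension of $k$ of degree at most $c_0$, with the stated property.

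{\rm (a)} If $N\otimes\Q_\ell$ is isotropic and $\alpha\in\B(X)$, then $\ell^n$ divides $\mu(Y)$.

{\rm (b)} If $N\otimes\Q_\ell$ is isotropic, then $\ell^n$ divides $D(X)D(Y)$.

{\rm (c)} If $N\otimes\Q_\ell$ is anisotropic and $\rho=4$, then $n\leq11v_\ell(D(X))+4v_\ell(D(Y))+11$.
\end{prop}
{\em Proof.} For (a) apply Lemma~\ref{iso}, and for (c) Lemma~\ref{aniso}, to the lattice $L=H_\ell$ in $(N\otimes\Q_\ell)\oplus(T\otimes\Q_\ell)$. Let $H'\subset H_\Q$ be the lattice with $H'_\ell=L'$ and $H'_p=H_p$ for $p\neq\ell$. Proposition~\ref{desc} gives $Y$. For (b), apply (a) to $D(X)\alpha$, which lies in $\B(X)$ by (\ref{DB}), and note that $\mu(Y)$ divides $D(Y)$. $\Box$

\medskip

\noindent{\em Proof of Theorem~\ref{B}.} We may assume that $X$ is split.

(a) By hypothesis, $D(X)$ and all the integers $D(Y)$ in Proposition~\ref{key} are at most a constant $C$ depending only on $[k:\Q]$. Let $\ell^n$ be the order of an element of $\Br(\ov X)^\Ga$. If $N\otimes\Q_\ell$ is isotropic, then $\ell^n\leq C^2$. This covers all primes when $\rho\geq5$, and also when $\ov X$ has a genus one fibration, as the class of a fibre is isotropic. When $\rho$ is 3 or 4 it covers all primes not dividing $2D(X)$. When $\rho=4$, the remaining primes are at most $2C$, and Proposition~\ref{key}(c) bounds $n$ for them.

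(b) The Hilbert square of $X$ is defined over $k$ and has geometric N\'eron--Severi lattice $N\oplus\langle-2\rangle$. So $D=D(X)$ is uniformly bounded, and $N$ belongs to a finite list. Choose $\lambda\in N$ with $(\lambda^2)=2m>0$ and $m$ uniformly bounded. Take $V$ as in case (II) with this $m$. In $V$ the vector $\lambda+m\delta$ has square $2m^2-2m^2=0$, so $V_0$ is isotropic.

The spaces $U_\Q$ and $(E_8)_\Q\cong\langle1\rangle^{\oplus8}$ do not change, up to isometry, when the form is multiplied by $m$. For the second space this follows from the four squares theorem and the multiplicativity of the quaternion norm. Hence $H_\Q[m]$ contains a lattice $H_0$ isometric to $\Lambda_{\rm K3}$. Since $H\cong\Lambda_{\rm K3}$, we can arrange that $cH\subset H_0\subset c^{-1}H$ for an integer $c$ depending only on $m$. After an extension of $k$ of uniformly bounded degree, $\Ga$ acts trivially on $H/c^2$. Put $H_1=H_0\oplus\Z\delta\cong\Lambda$. Then $\hat H_1$ is $\Ga$-stable.

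Let $\alpha\in\Br(\ov X)^\Ga$ be represented by $x\in T_\Q$, and put $x'=cDx$. Then $\gamma x'-x'\in c\hat T\subset\hat H_1$ for all $\gamma$. Let $n$ be the order of $x'$ in $V/(H_1+V_0)$. Apply Lemma~\ref{iso} to $(H_1)_\ell$ and $x'$ at each prime dividing $n$, and then apply Proposition~\ref{desc}. We obtain a fourfold $Y$ of $K3^{[2]}$-type, over a number field of uniformly bounded degree, such that $n^2$ divides $\discr(\NS(\ov Y))$. So $n$ is uniformly bounded. Finally, $nx'\in H_0+N_\Q$ implies $cnx'\in H+N_\Q$, that is, $c^2Dn\,\alpha=0$. $\Box$

\subsection{Converse results}

\begin{prop}\label{nb}
Let $X$ be a split K3 surface over $k$, and let $N'\subset N_\Q$ be a maximal even lattice containing $N$. There is a K3 surface $Y$, over an extension of $k$ of degree at most $c_0$, such that $\NS(\ov Y)\cong N'$ and $\mu(X)$ divides $|\B(Y)|$.
\end{prop}
{\em Proof.} Following Kneser's construction of neighbours, put
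$$H_0=\{u\in H:(u.N')\subset\Z\},\qquad H'=H_0+N'.$$
The lattice $H'$ is even. Since $H\to N^*$ is surjective, $[H:H_0]=[N^*:N'^*]=\mu(X)$. Since $H_0\cap N_\Q=N$, we have $[H':H_0]=\mu(X)$ and $H'\cap N_\Q=N'$. Thus $H'$ is unimodular, hence isometric to $\Lambda_{\rm K3}$. The group $\Ga$ preserves $\hat H$ and fixes $N'$, so it preserves $\hat H'$. Let $Y$ be given by Proposition~\ref{desc}.

For $u\in H$ and $\gamma\in\Ga$, the vector $\gamma u-u\in\hat H$ is orthogonal to $N$, so it lies in $\hat H_0$. Hence the image of $H$ in $H_\Q/H'=\HH^2(\ov Y,\Q/\Z(1))$ consists of Galois invariant elements. We get a homomorphism $H\to\B(Y)$ with kernel $H\cap(H_0+N_\Q)=H_0$. Its image has order $\mu(X)$. $\Box$

\medskip

\noindent{\em Proof of Theorem~\ref{D}.} We may assume that $X$ is split. Let $N'$ and $Y$ be as in Proposition~\ref{nb}, so that $D(X)=\mu(X)^2|\discr(N')|$.

(a) By Lemma~\ref{tr}, Tr(K3) bounds $|\B(Y)|$, hence $\mu(X)$. If $\rho\geq5$, then $N\otimes\Q_\ell$ is isotropic for all $\ell$. So under the weak Shafarevich conjecture, Proposition~\ref{key}(a) bounds every prime power dividing $b(X)$.

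(b) Br(K3) at $\ell$ bounds $v_\ell(\mu(X))$. There are only finitely many quadratic spaces of dimension $\rho$ over $\Q_\ell$, so $v_\ell(\discr(N'))$ is bounded too. The converse follows from Proposition~\ref{key}(b) and (c).

(c) The discriminant of $N'$ depends only on $N_\Q$, so $N'$ belongs to a finite list. V\'arilly-Alvarado's conjecture for these lattices bounds $|\B(Y)|$, hence $\mu(X)$ and $D(X)$. The converse follows from the proof of Theorem~\ref{B}(a), which does not change the Picard number. $\Box$

\appendix
\section{Two limits of the method}

The proofs of Theorems~\ref{B}(a) and~\ref{C} replace a variety, or a power of it, by an isogenous one over an extension of bounded degree. The following examples show that these operations do not give the two implications left open in the introduction. Their ground fields have unbounded degree, so they contradict none of the conjectures.

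\subsection*{Primes dividing the discriminant}

Let $E$ be an elliptic curve over $\Q$ without complex multiplication, and let $\ell\geq5$ be a prime at which its $\ell$-adic representation is surjective. Let $k$ be the field of definition of an isogeny $E\to E'$ of degree $\ell$. Then $\ell$ divides $\discr(E\times E')$. However, {\em if $[k':k]<\ell-1$ and $A$ is $k'$-isogenous to a power of $E$, then $\Br(\ov A)$ has no $\Gal(\bar k/k')$-invariant element of order $\ell$.}

Indeed, the image of $\Ga$ in $\GL(2,\Z_\ell)$ is the group of matrices that are upper triangular modulo $\ell$. A closed subgroup $G$ of index less than $\ell-1$ contains the Sylow pro-$\ell$ subgroup, and a diagonal matrix which is not scalar modulo $\ell$. So $G$ spans the Eichler order of level $\ell$. Hence $T_\ell(A)$ and $T_\ell(A^\vee)$ are direct sums of copies of $T_\ell(E)$ and $T_\ell(E')$.

Let $S,S'$ each be one of these two lattices in $\Q_\ell^2$. Let $Q$ be the reduction modulo $\ell$ of the quotient of $\Hom(S,S')$ by the scalars it contains. The diagonal matrix above fixes just one line in $Q$, and this line is moved by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1&0\\ \ell&1\end{smallmatrix}\right)$. So $Q^G=0$. The map $\xi\mapsto\xi'$ from the proof of Lemma~\ref{eb} embeds $\Br(\ov A)[\ell]$ in a sum of such modules $Q$, which proves the claim.

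\subsection*{Picard number at most three}

Let $X$ be a split K3 surface with $\rho\leq3$ such that $N\otimes\Q_\ell$ is anisotropic and the image of $\Ga$ contains an open subgroup of $\SO(T\otimes\Q_\ell)$. Such surfaces are obtained by specialising a maximal family of $N$-polarised K3 surfaces as in \cite[Section~10.6]{Ser}. An anisotropic space of dimension at most 3 over $\Q_\ell$ omits some square class. So we can choose a primitive $v\in T_\ell^*$ such that $W=(N\otimes\Q_\ell)\oplus\Q_\ell v$ is anisotropic. Let $k_n$ be the field of definition of the class of $\ell^{-n}v$ in $\Br(\ov X)$, which has order $\ell^n$.

Fix $d$. Then {\em for even unimodular lattices $L\subset H\otimes\Q_\ell$ that are Galois stable over an extension of $k_n$ of degree at most $d$, the valuation of the discriminant of $L\cap(N\otimes\Q_\ell)$ is bounded independently of $n$.}

Indeed, a compact $\ell$-adic Lie group has finitely many open subgroups of index at most $d$. So all the Galois images in question contain one fixed open subgroup of $\SO(W^\perp)$, acting trivially on $W$. Its $\Z_\ell$-span contains $\ell^c$ times the orthogonal projector onto $W$, for some $c$. Hence $\ell^c(L\cap W)^*\subset L\cap W$. The unique maximal even lattice of $W$ contains $N_\ell$ and lies in $(L\cap W)^*$. Therefore $\ell^cN_\ell\subset L$, which proves the claim.

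\end{document}
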